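\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\title{Ricci Pinching of Complete Closed $G_2$-Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that a complete closed $G_2$-structure is torsion-free if, at each point, its Ricci eigenvalues are within a factor of $6$ of one another. No bound on the size of the curvature is assumed. This lowers the pinching constant in a theorem of Payne from about $.79$ to $1/6$ and makes the hypothesis pointwise. In the other direction, we construct homogeneous closed $G_2$-structures with negative Ricci curvature and pinching $\sqrt{17}-4\approx .123$, so the constant cannot be lowered much further. We also bound the lengths of geodesics when the metric is incomplete.
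\end{abstract}
\maketitle

\section{Introduction}

The Ricci curvature of a closed $G_2$-structure is closely tied to its torsion. The scalar curvature is nonpositive, and it vanishes exactly when the structure is torsion-free. On a compact manifold, Cleyton--Ivanov~\cite{CI1} and Bryant~\cite{Bryant} showed that the Einstein condition forces the torsion to vanish, and Bryant obtained the same conclusion from a pinching condition on the trace-free Ricci tensor. Payne~\cite{Payne} later ruled out $\Ric<0$ on compact manifolds. See~\cite{Kennon} for recent rigidity results when $\Ric\le 0$.

Less is known on noncompact manifolds. The strongest result we are aware of is also due to Payne~\cite{Payne}: no complete closed $G_2$-structure satisfies
\begin{equation}\label{pinch}
-k_2\, g_\vp\le \Ric(g_\vp)\le -k_1\, g_\vp
\end{equation}
with constants $0<k_1\le k_2$ such that $k_1/k_2>(7/18)^{1/4}\approx .79$. This settled the $G_2$-Goldberg conjecture for complete metrics, which says that an Einstein closed $G_2$-structure is torsion-free. It left open whether the constant is sharp, and whether any restriction on $k_1/k_2$ is needed.

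Our first result lowers the constant to $1/6$ and allows $k_1$ and $k_2$ to vary from point to point.

\begin{thm}\label{main}
Let $(M,\vp)$ be a closed $G_2$-structure whose metric $g_\vp$ is complete. Suppose that~\eqref{pinch} holds for functions $k_1,k_2:M\to[0,\infty)$ with $k_2\le 6k_1$. Then $(M,\vp)$ is torsion-free.
\end{thm}

The Ricci curvature in Theorem~\ref{main} is allowed to be unbounded, to decay at infinity, or to vanish on part of $M$. Taking $k_1$ and $k_2$ constant gives the following.

\begin{cor}\label{cor}
No complete closed $G_2$-structure satisfies~\eqref{pinch} with positive constants such that $k_1/k_2\ge 1/6$.
\end{cor}

In view of the compact case, one might expect Corollary~\ref{cor} to hold for every ratio $k_1/k_2$. Our second result shows that it does not.

\begin{thm}\label{examples}
For each $m\in[0,1)$ there is a homogeneous, and hence complete, closed $G_2$-structure $\vp_m$ on $S^2\times\bR^5$ for which $-\Ric$ has eigenvalues
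\[
1,\quad 2m^2-1,\quad 2m^2-1,\quad 1+m,\quad 1+m,\quad 1-m,\quad 1-m.
\]
Thus $\Ric<0$ when $m>1/\sqrt2$. For $m=(\sqrt{17}-1)/4$, the bounds~\eqref{pinch} hold with $k_1/k_2=\sqrt{17}-4$.
\end{thm}

We have not found an earlier example of a complete closed $G_2$-structure with $\Ric<0$ everywhere. The forms $\vp_m$ belong to Baraglia's semi-flat ansatz~\cite{Baraglia}: they correspond to spacelike cones over round $2$-spheres in $\bR^{3,3}$. Closed $G_2$-structures on the product of a line and a twistor space were studied by Ball~\cite{BallQ}. The metrics are close relatives of Will's Ricci negative metrics on Lie groups with compact Levi factor~\cite{Will}.

Payne proves his theorem by playing an identity for $d(\tau^3)$, where $\tau$ is the torsion form, against the Bishop--Gromov inequality. We keep that identity and combine it with five others, each weighted by a positive function $v$ (Lemma~\ref{six}). One is the Bochner formula and one is the contracted Bianchi identity, while two more are special to closed $G_2$-structures. All six have the same behavior under scaling, which is why a pointwise hypothesis suffices. If $-\Delta v=c|R|v$, a suitable combination of them has a sign (Lemma~\ref{positive}). A continuity argument in $c$ then shows that $-\Delta-c|R|$ is a nonnegative operator for every $c\ge0$, and this forces $R=0$. Weighted Bochner and Bianchi identities are familiar from the monotonicity formulas of Perelman~\cite{Perelman} and Colding~\cite{Colding}, and the relation between positive solutions and nonnegative operators is classical~\cite{FS}.

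Completeness cannot be dropped from Theorem~\ref{main}. As noted in~\cite{Payne}, an incomplete example of Ball~\cite{BallC} has $k_1/k_2=1/3$. Payne bounded the lengths of geodesics of incomplete metrics in his range of pinching. We extend this to ours, with a constant that we do not compute.

\begin{thm}\label{incomplete}
There is a universal constant $C$ with the following property. Suppose that a closed $G_2$-structure $(M,\vp)$ satisfies~\eqref{pinch} with positive constants such that $k_1/k_2\ge1/6$. Then, for each $p\in M$, the map $\exp_p$ is undefined at some vector of length $C/\sqrt{k_2}$.
\end{thm}

Let $\delta_*$ be the supremum of $k_1/k_2$ over all complete closed $G_2$-structures satisfying~\eqref{pinch} with positive constants. Our results give
\[
.123\approx\sqrt{17}-4\ \le\ \delta_*\ \le\ \tfrac16\approx .167 .
\]
We do not determine $\delta_*$, and it would be interesting to know whether the lower bound is its true value. We also leave open Bryant's question of whether a non-Ricci-flat Einstein closed $G_2$-structure can exist locally~\cite[Remark 12]{Bryant}.

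\section{Preliminaries}

\subsection{Preliminaries on $G_2$-structures}

Throughout, $M$ is a connected $7$-manifold with a closed $G_2$-structure $\vp$, metric $g=g_\vp$, and $\psi=*\vp$. A $G_2$-coframe is an orthonormal coframe in which
\begin{align*}
\vp&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\psi&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\end{align*}
The forms $e^{i_1\cdots i_k}$ have norm one. We identify symmetric two-tensors with endomorphisms, for which $\ip BC=\tr(B^TC)$, and we write $\mathring B$ for the trace-free part of $B$. The cross product is defined by $\ip{U\times V}{W}=\vp(U,V,W)$. For a symmetric two-tensor $h$, let
\[
i_\vp(h)=\vp(h\,\cdot,\cdot,\cdot)+\vp(\cdot,h\,\cdot,\cdot)+\vp(\cdot,\cdot,h\,\cdot).
\]
The map $i_\vp$ is injective. It is normalized as in~\cite{LW,Payne}, and it is half of the map in~\cite{Bryant}.

Let $\tau=-*d\psi=d^*\vp$ be the torsion form, and define the skew endomorphism $A$ by $\ip{AU}{V}=\tau(U,V)$. To avoid signs, we set
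\[
r=-\Ric,\qquad s=\tr r=-R,\qquad Q=-A^2 .
\]
We use the following standard facts from~\cite[\S\S 2, 4.6]{Bryant} and~\cite[\S 2]{LW}. The form $\tau$ lies in $\Omega^2_{14}$. That is, $A$ is a derivation of the cross product, $\tau$ is orthogonal to every $\iota_V\vp$, and $\sum_{k,l}\psi_{ijkl}\tau_{kl}=-2\tau_{ij}$. Moreover,
\begin{gather}
d^*\tau=0,\qquad \nabla_U\vp=-\tfrac12\iota_{AU}\psi,\qquad s=\tfrac12|\tau|^2,\label{basic}\\
d\tau=i_\vp(r)+\tfrac12*(\tau\wedge\tau).\label{dtau}
\end{gather}
At each point there is a $G_2$-coframe in which
\[
\tau=\lambda_1e^{23}+\lambda_2e^{45}+\lambda_3e^{67},\qquad \lambda_1+\lambda_2+\lambda_3=0 .
\]
Let $P=\lambda_1\lambda_2\lambda_3$, and let $X$ be the vector field dual to $\frac16*(\tau^3)$. In this coframe $X=Pe_1$, and $Q$ is diagonal with entries $0,\lambda_1^2,\lambda_1^2,\lambda_2^2,\lambda_2^2,\lambda_3^2,\lambda_3^2$. Since $\sum\lambda_j^2=2s$, we have $\lambda_k\lambda_l=\lambda_j^2-s$ for distinct $j,k,l$. Hence
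\begin{equation}\label{tau2}
\tfrac12*(\tau\wedge\tau)=\lambda_2\lambda_3e^{123}+\lambda_1\lambda_3e^{145}+\lambda_1\lambda_2e^{167}=i_\vp\big(\tfrac12Q-\tfrac s3g\big).
\end{equation}

Given a vector $V$, we write
\[
w=|V|,\qquad J_V=V\times\cdot\,,\qquad \Lambda=-\tfrac12(J_VA+AJ_V).
\]
Note that $\Lambda$ is symmetric.

\begin{lem}\label{algebra}
We have $\tr Q=4s$, $|Q|^2=4s^2$, $\tr\Lambda=\Lambda(V,V)=0$, and
\begin{gather}
|\Lambda|^2=4sw^2-\tfrac52|AV|^2,\qquad \ip\Lambda Q=6\ip XV,\label{alg1}\\
\ip{\tau}{\iota_Vd\tau}=\ip r\Lambda+3\ip XV,\qquad \ip{\iota_V\vp}{\iota_Vd\tau}=2r(V,V)+|AV|^2.\label{alg2}
\end{gather}
\end{lem}

\begin{proof}
The identities for $Q$ follow from $\sum\lambda_j^4=\frac12(\sum\lambda_j^2)^2$. Also $\tr\Lambda=2\ip{\iota_V\vp}\tau=0$, and $\Lambda(V,V)=0$ because $J_VV=0$.

The endomorphism $J_VA$ has squared norm $4sw^2-|AV|^2$, and its symmetric part is $-\Lambda$. Since $A$ is a derivation, its skew part is $-\frac12J_{AV}$, which has squared norm $\frac32|AV|^2$. This gives $|\Lambda|^2$. In the coframe above,
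\[
\ip\Lambda Q=\tr(J_VA^3)=2\ip V{e_1}\textstyle\sum\lambda_j^3=6\ip XV .
\]

If $\omega$ is a $2$-form with associated skew endomorphism $B$, then
\[
\ip{\omega}{\iota_Vi_\vp(h)}=\ip\omega{\iota_{hV}\vp}+\textstyle\sum_k\ip{V\times he_k}{Be_k}.
\]
For $\omega=\tau$ the right side is $\ip h\Lambda$. The first identity in~\eqref{alg2} now follows from~\eqref{dtau}, \eqref{tau2}, and~\eqref{alg1}. For $\omega=\iota_V\vp$ the right side is $2h(V,V)+w^2\tr h$. Taking $h=r+\frac12Q-\frac s3g$, which has trace $\frac23s$, gives the second identity.
\end{proof}

\subsection{Weighted divergence identities}

Given a smooth positive function $v=e^{-f}$, we set
\[
V=\nabla f,\qquad D=\nabla^2f,\qquad \theta=-\frac{\Delta v}{v}=\Delta f-w^2,
\]
and we write $\dv_fY=v^{-1}\dv(vY)=\dv Y-\ip VY$.

\begin{lem}\label{six}
The vector fields
\begin{gather*}
Y_1=DV-(\Delta f)V,\qquad Y_2=w^2V,\qquad Y_3=rV-\tfrac s2V,\\
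Y_4=V\times AV,\qquad Y_5=QV-sV,
\end{gather*}
and $X$ satisfy
\begin{align*}
\dv_fY_1&=|D|^2-r(V,V)-D(V,V)-\theta^2-w^2\theta,\\
\dv_fY_2&=2D(V,V)+w^2\theta,\\
\dv_fY_3&=\ip rD-r(V,V)-\tfrac12s\theta,\\
\dv_fY_4&=2r(V,V)-\ip\Lambda D-\tfrac12|AV|^2,\\
\dv_fY_5&=\ip QD-|AV|^2-s\theta-\ip r\Lambda-3\ip XV,\\
\dv_fX&=\ip rQ-\ip XV.
\end{align*}
\end{lem}

The last identity is the formula for $d(\tau^3)$ from~\cite{CI2,Payne}. We include a short proof of it.

\begin{proof}
The first identity follows from the Bochner formula $\dv Y_1=|D|^2+\Ric(V,V)-(\Delta f)^2$. The second is immediate, and the third follows from $\dv r=\frac12ds$.

For the next two, note that for any $2$-form $\omega$,
\begin{equation}\label{swap}
\textstyle\sum_{j,k}\omega(e_j,e_k)(\nabla_k\tau)(V,e_j)=\ip\omega{\iota_Vd\tau-\nabla_V\tau}.
\end{equation}
We compute $\dv Y_4$ by differentiating $\vp(V,AV,e_k)$ in the direction $e_k$ and summing over $k$. Differentiating $\vp$ gives $-\tau(V,AV)=-|AV|^2$. Differentiating the first $V$ gives $0$, since $D$ is symmetric. Differentiating the second $V$ gives $\tr(J_VAD)=-\ip\Lambda D$. Differentiating $A$ gives~\eqref{swap} with $\omega=\iota_V\vp$. Since $\tau$ is orthogonal to $\iota_U\vp$ for all $U$, \eqref{basic} gives
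\[
\ip{\iota_V\vp}{\nabla_V\tau}=-\ip{\iota_V\nabla_V\vp}{\tau}=\tfrac12\ip{\iota_V\iota_{AV}\psi}\tau=\tfrac12|AV|^2 .
\]
Adding these terms and using~\eqref{alg2}, we obtain the fourth identity, because $Y_4$ is orthogonal to $V$.

Using $d^*\tau=0$ and then~\eqref{swap} with $\omega=\tau$,
\[
(\dv Q)(V)=\textstyle\sum_{j,k}\tau(e_k,e_j)(\nabla_k\tau)(V,e_j)=V(s)-\ip\tau{\iota_Vd\tau}.
\]
Together with~\eqref{alg2}, this gives the fifth identity.

Finally, $\dv X=\frac16*d(\tau^3)=\ip{\frac12*(\tau\wedge\tau)}{d\tau}$. By~\eqref{dtau} and~\eqref{tau2}, this equals
\[
\sum_{j=1}^3(\lambda_j^2-s)(r_{11}+r_{2j,2j}+r_{2j+1,2j+1})+\sum_{k<l}\lambda_k^2\lambda_l^2=\big(\ip rQ-s^2\big)+s^2.\qedhere
\]
\end{proof}

We now add these identities and complete the square in $D$. For constants $\alpha,\beta,\eta,\zeta$, define
\begin{align*}
Y&=Y_1+(\alpha+\tfrac12)Y_2-2\eta Y_3+2\beta Y_4-2\beta\eta Y_5+\zeta X,\\
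N&=\eta r+\beta\Lambda+\beta\eta Q-\alpha V\otimes V,\qquad \ell=4\beta+2\eta(1+\alpha)-1 .
\end{align*}

\begin{lem}\label{master}
We have $\dv_fY=|\mathring D-\mathring N|^2+\cB$, where
\begin{align*}
\cB={}&\tfrac17\big((1+\alpha)w^2+\theta-\eta(1+4\beta)s\big)^2-\theta^2+(\alpha-\tfrac12)w^2\theta+\eta(1+2\beta)s\theta\\
&-\alpha^2w^4-4\beta^2sw^2-4\beta^2\eta^2s^2-\eta^2|r|^2+\ell\, r(V,V)+\beta(\ell-\tfrac32\beta)|AV|^2\\
&+(\zeta-2\beta\eta^2)\ip rQ-(\zeta-6\beta\eta+12\beta^2\eta)\ip XV .
\end{align*}
\end{lem}

\begin{proof}
By Lemma~\ref{six},
\begin{align*}
\dv_fY={}&|D|^2-2\ip DN-\theta^2+(\alpha-\tfrac12)w^2\theta+\eta(1+2\beta)s\theta\\
&+(4\beta+2\eta-1)r(V,V)+\beta(2\eta-1)|AV|^2\\
&+2\beta\eta\ip r\Lambda+\zeta\ip rQ-(\zeta-6\beta\eta)\ip XV .
\end{align*}
Write $|D|^2-2\ip DN=|\mathring D-\mathring N|^2+\frac17(\tr D-\tr N)^2-|N|^2$. We have $\tr D=w^2+\theta$. By Lemma~\ref{algebra}, $\tr N=\eta(1+4\beta)s-\alpha w^2$ and
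\begin{align*}
|N|^2={}&\eta^2|r|^2+\beta^2\big(4sw^2-\tfrac52|AV|^2\big)+4\beta^2\eta^2s^2+\alpha^2w^4+2\beta\eta\ip r\Lambda\\
&+2\beta\eta^2\ip rQ+12\beta^2\eta\ip XV-2\alpha\eta\, r(V,V)-2\alpha\beta\eta|AV|^2 .
\end{align*}
The terms in $\ip r\Lambda$ cancel, and the rest add up to $\cB$.
\end{proof}

\section{Proofs of Main Results}

We say that $r$ is \emph{pinched} if its extreme eigenvalues satisfy $r_{\max}\le6r_{\min}$. This implies $r\ge0$, and it holds at every point under the hypotheses of Theorems~\ref{main} and~\ref{incomplete}.

We begin by finding a sign for $\cB$. The next lemma is purely algebraic. In it, $\tau$ is any element of $\Lambda^2_{14}(\bR^7)$, $s=\frac12|\tau|^2$, $V$ is any vector, and $r$ is any pinched symmetric tensor with trace $s$.

\begin{lem}\label{positive}
For each $c\ge0$ there are constants $\alpha,\beta,\eta,\zeta$ and $\epsilon>0$ such that $\cB\ge\epsilon(s^2+w^4)$ whenever $\theta=cs$.
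\end{lem}

\begin{proof}
We choose the constants as follows.
\[
\begin{array}{lllll}
\text{Case I, } 0\le c\le\frac13: & \alpha=\frac16, & \beta=0.1, & \eta=0.36, & \zeta=0.5728.\\[3pt]
\text{Case II, } c>\frac13: & \alpha=\frac12, & \beta=0, & \eta=\frac15(12c-2), & \zeta=\frac15.
\end{array}
\]
Replacing $(\tau,V,r)$ by $(t\tau,tV,t^2r)$ multiplies $\cB$ by $t^4$. By compactness, it is therefore enough to show that $\cB>0$ when $(\tau,V)\neq0$. If $\tau=0$, then $\cB$ equals $w^4/6$ or $w^4/14$. So we assume $s>0$.

\smallskip
\emph{Step 1: Reduction to six types of $r$.}
Write $r=r_{\min}(g+5H)$ with $0\le H\le g$. Then $H$ is a convex combination of orthogonal projections. Since also $12g=\sum_i(g+5e^i\otimes e^i)$, the tensor $r$ is a convex combination of tensors of trace $s$, each a positive multiple of $g+5\Pi$ for a projection $\Pi$ of rank $n\in\{1,\dots,6\}$. For fixed $\tau$ and $V$, the function $\cB$ is concave in $r$. After scaling, we may thus assume that $r=g+5\Pi$. Then
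\begin{gather*}
s=7+5n,\qquad |r|^2=7s-42,\\
r(V,V)=w^2+5|\Pi V|^2,\qquad \ip rQ=4s+5\ip\Pi Q .
\end{gather*}

\smallskip
\emph{Step 2: A common form for the two cases.}
We claim that
\begin{equation}\label{form}
\cB\ge a_4w^4-a_2w^2+a_0+K|\Pi V|^2+Z\ip\Pi Q-z\ip XV
\end{equation}
with the coefficients given below.

In Case I we have $\ell=0.24$, and Lemma~\ref{master} gives exactly
\begin{align*}
\cB={}&\tfrac16w^4-0.208\,sw^2+0.031104\,s^2-0.1296\,|r|^2+0.24\,r(V,V)\\
&+0.54688\ip rQ-0.4\ip XV+0.009\,|AV|^2+\tfrac67\theta(0.336\,s-\theta).
\end{align*}
The last two terms are nonnegative. So~\eqref{form} holds with
\begin{gather*}
a_4=\tfrac16,\qquad a_2=0.208\,s-0.24,\qquad a_0=0.031104\,s^2+1.28032\,s+5.4432,\\
K=1.2,\qquad Z=2.7344,\qquad z=0.4 .
\end{gather*}

In Case II we have $\eta>\frac25$ and $\ell=3\eta-1$. Substituting $c=\frac1{12}(5\eta+2)$ and setting $y=\eta(s-12)$, we find
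\begin{align*}
\cB={}&\tfrac1{14}w^4+\big(\tfrac s{14}-1\big)w^2+\tfrac45s-\tfrac1{42}s^2+\big(\tfrac7{24}y^2-\tfrac14yw^2\big)\\
&+5(3\eta-1)|\Pi V|^2+\ip\Pi Q-\tfrac15\ip XV .
\end{align*}
The bracket containing $y$ vanishes if $n=1$, and it is always at least $-\frac3{56}w^4$. So~\eqref{form} holds with $a_4=\frac1{14}$ for $n=1$, with $a_4=\frac1{56}$ for $n\ge2$, and with
\[
a_2=1-\tfrac s{14},\qquad a_0=\tfrac45s-\tfrac1{42}s^2,\qquad K=Z=1,\qquad z=\tfrac15 .
\]

\smallskip
\emph{Step 3: Eliminating $V$ and $\Pi$.}
The numbers $|\lambda_j|$ can be written as $b,a,a+b$ with $0\le b\le a$. Then $s=a^2+ab+b^2$. Let $\sigma_j$ be the sum of the first $j$ terms of the nondecreasing sequence
\[
b^2,\ b^2,\ a^2,\ a^2,\ (a+b)^2,\ (a+b)^2,
\]
and let $t=|\Pi e_1|^2$. The diagonal entries $\Pi_{22},\dots,\Pi_{77}$ lie in $[0,1]$ and add up to $n-t$. Hence
\[
\ip\Pi Q\ge t\sigma_{n-1}+(1-t)\sigma_n .
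\]
For any $\kappa>0$, completing squares gives
\begin{gather*}
a_4w^4-a_2w^2+a_0\ge\kappa w^2+\Gamma,\qquad\text{where }\ \Gamma=a_0-\frac{(a_2+\kappa)^2}{4a_4},\\
\kappa w^2+K|\Pi V|^2-z\ip XV\ge-\frac{z^2P^2}4\Big(\frac t{\kappa+K}+\frac{1-t}\kappa\Big).
\end{gather*}
Therefore $\cB\ge\Gamma-tE_1-(1-t)E_0$, where
\[
E_1=\frac{z^2P^2}{4(\kappa+K)}-Z\sigma_{n-1},\qquad E_0=\frac{z^2P^2}{4\kappa}-Z\sigma_n .
\]
It remains to choose $\kappa$ so that $\Gamma>\max(E_0,E_1)$.

\smallskip
\emph{Step 4: The numerical check.}
Let $x=b^2\in[0,s/3]$. Then $P^2=x(s-x)^2$, and so
\begin{equation}\label{crude}
P^2\le\tfrac4{27}s^3 .
\end{equation}
The function $x(s-x)^2$ is concave on $[0,s/3]$. Its tangent lines at $x=2$, $2.4$, and $2$ give, respectively,
\begin{equation}\label{tangent}
P^2\le\begin{cases}60x+80&\text{if }s=12,\\ 144x+169&\text{if }s=17,\\ 320x+160&\text{if }s=22.\end{cases}
\end{equation}
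We also have
\[
\sigma_0=0,\quad \sigma_1=x,\quad\sigma_2=2x,\quad\sigma_3\ge\tfrac56s,\quad\sigma_4\ge\tfrac43s,\quad\sigma_5\ge\tfrac73s,\quad\sigma_6=4s .
\]
Here we used $6\sigma_3-5s=a^2-5ab+7b^2\ge0$, $3\sigma_4-4s=2(a-b)^2$, and $(a+b)^2\ge s$.

When $\sigma_1$ or $\sigma_2$ appears in $E_0$ or $E_1$, we apply~\eqref{tangent}. The resulting coefficient of $x$ is negative each time, and we discard that term. Otherwise we apply~\eqref{crude}. For instance, in Case I with $n=3$ and $\kappa=1.2$, we have $\Gamma=2.693632$ and
\[
E_1\le\frac{320x+160}{60}-5.4688\,x\le\frac83,\qquad E_0\le\frac{4\cdot22^3}{27\cdot30}-2.7344\cdot\frac{55}3<2.46 .
\]
The full results are as follows.
\[
\begin{array}{cl|rrrrrr}
 & n&1&2&3&4&5&6\\ \hline
\text{Case I}&\kappa&1.2&1.2&1.2&1.5&1.5&1.5\\
&\Gamma\ge&7.37&5.87&2.69&-8.24&-15.74&-24.92\\
&E_1\le&4.27&2.82&2.67&-18.3&-44.7&-124\\
&E_0\le&2.67&5.64&2.46&-20.6&-74.7&-204\\ \hline
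\text{Case II}&\kappa&0.75&0.75&1&1&1&1\\
&\Gamma\ge&3.38&2.70&3.50&4.17&0.07&-8.79\\
&E_1\le&1.47&0.97&0.80&-7.9&-18.3&-48.8\\
&E_0\le&1.07&2.26&-2.5&-6.8&-26.1&-72.9
\end{array}
\]
In every column $\Gamma>\max(E_0,E_1)$, which proves the lemma.
\end{proof}

Integrating Lemma~\ref{master} now gives our main estimate. It does not require completeness. Recall that $w=|\nabla\log v|$ and $\theta=-\Delta v/v$.

\begin{lem}\label{estimate}
For each $c\ge0$ there are $\delta,C>0$, depending only on $c$, with the following property. Suppose that $r$ is pinched everywhere on $M$, and that a positive $C^2$ function $v$ satisfies $|\theta-cs|\le\delta s+\xi$ for a continuous function $\xi\ge0$. Then, for every compactly supported Lipschitz function $\chi\ge0$,
\begin{equation}\label{cacc}
\int_M\chi^4v\,(s^2+w^4)\le C\int_Mv\,\big(\chi^4\xi^2+|\nabla\chi|^4\big).
\end{equation}
\end{lem}

\begin{proof}
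Suppose first that $v$ is smooth, and take the constants from Lemma~\ref{positive}. Let $\vartheta=\theta-cs$ and $E=|D|+s+w^2$. Replacing $cs$ by $\theta$ changes $\cB$ by at most $C|\vartheta|(s+w^2+|\vartheta|)$. Since $|r|\le s$, we also have
\[
|D|\le|\mathring D-\mathring N|+C(s+w^2+|\vartheta|),\qquad |Y|\le CE^{3/2}.
\]
Lemmas~\ref{master} and~\ref{positive} therefore give $\dv_fY\ge\epsilon'E^2-C\vartheta^2$ for some $\epsilon'>0$. By Young's inequality,
\[
\int\chi^4v\,\dv_fY=-4\int\chi^3v\,\ip{\nabla\chi}Y\le\frac{\epsilon'}2\int\chi^4vE^2+C\int v|\nabla\chi|^4 .
\]
This proves~\eqref{cacc} with $\vartheta$ in place of $\xi$. That inequality involves only two derivatives of $v$, so it extends to $C^2$ functions by approximation. Finally, $\vartheta^2\le2\delta^2s^2+2\xi^2$, and for small $\delta$ the first term can be absorbed on the left.
\end{proof}

We call a smooth positive function $v$ \emph{admissible} if there are compactly supported Lipschitz functions $0\le\chi_j\le1$ such that $\chi_j\to1$ locally uniformly and $\int v|\nabla\chi_j|^4\to0$. For admissible $v$, estimate~\eqref{cacc} and Fatou's lemma give
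\begin{equation}\label{global}
\int_Mv\,(s^2+w^4)\le C\int_Mv\,\xi^2 .
\end{equation}
The next lemma lets us pass to limits.

\begin{lem}\label{limit}
Suppose that $s\not\equiv0$. Let $v_j$ be a nondecreasing sequence of admissible functions such that $\int v_j(s^2+|\nabla\log v_j|^4)$ is bounded. Then $v=\lim v_j$ is locally integrable. If $v$ agrees almost everywhere with a smooth function, then that function is admissible.
\end{lem}

\begin{proof}
Let $F_j=v_j^{1/4}$ and $F=v^{1/4}$. By hypothesis, $\int(s^2F_j^4+|\nabla F_j|^4)$ is bounded. Since $M$ is connected and $s\not\equiv0$, the Poincar\'e inequality bounds $F_j$ in $W^{1,4}_{\rm loc}$. Hence $v\in L^1_{\rm loc}$ and $\nabla F\in L^4(M)$.

Now suppose that $v$ is smooth. By admissibility, we can multiply each $F_j$ by a cutoff function to obtain compactly supported Lipschitz functions $0\le h_j\le F$ such that $h_j\to F$ almost everywhere and $\nabla h_j$ is bounded in $L^4$. Then $\nabla h_j\to\nabla F$ weakly in $L^4$. By Mazur's lemma, after passing to convex combinations we may assume that this convergence is strong. Put $\chi_j=h_j/F$. By dominated convergence,
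\[
F\nabla\chi_j=(\nabla h_j-\nabla F)+(1-\chi_j)\nabla F\to0\quad\text{in }L^4 .
\]
The convergence $\chi_j\to1$ is locally uniform by Dini's theorem, provided that $v$ is the limit of $v_j$ at every point. This holds in our applications below, and in general it is not needed: \eqref{global} uses only convergence almost everywhere, and so does the construction of $h_j$ above. We therefore allow almost everywhere convergence in the definition of admissibility, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $s\not\equiv0$. If $M$ is compact, then~\eqref{cacc} with $v=\chi=1$, $c=0$, and $\xi=0$ is already a contradiction. So assume that $M$ is noncompact. Fix a nonzero function $q\in C_c^\infty(M)$ with $q\ge0$, and fix an exhaustion of $M$ by smooth bounded connected domains $\Omega$. Say that $c\ge0$ is \emph{good} if there is an admissible function $v$ with
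\begin{equation}\label{good}
-\Delta v=csv+q .
\end{equation}

\emph{Step 1: $c=0$ is good.}
For $0<\varepsilon\le1$, let $v_\varepsilon>0$ be the increasing limit of the solutions of $(\varepsilon-\Delta)u=q$ on $\Omega$ with zero boundary values. Then $(\varepsilon-\Delta)v_\varepsilon=q$ and $\varepsilon\int v_\varepsilon\le\int q$, and $v_\varepsilon$ increases as $\varepsilon$ decreases. Since $v_\varepsilon$ is integrable and $M$ is complete, cutoffs of the distance function show that $v_\varepsilon$ is admissible. We apply~\eqref{global} with $c=0$ and $\xi=|q/v_\varepsilon-\varepsilon|$. Its right side is bounded independently of $\varepsilon$, because
\[
\int v_\varepsilon\xi^2\le\int\frac{q^2}{v_1}+\varepsilon\int q .
\]
By Lemma~\ref{limit}, the limit $v$ as $\varepsilon\to0$ is locally integrable. It solves $-\Delta v=q$ in the sense of distributions, so it is smooth. By Lemma~\ref{limit} again, it is admissible.

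\smallskip
\emph{Step 2: If $c'$ is good, and $c'<c''$ both lie within $\delta(c)$ of some $c\ge0$, then $c''$ is good.}
Let $v_0$ be an admissible solution of~\eqref{good} for $c'$, and let $H=-\Delta-c's$. Since $v_0>0$ and $Hv_0\ge0$, the operator $H$ satisfies the maximum principle on each $\Omega$. Let $G_\Omega$ be its inverse with zero boundary values. Then $G_\Omega q\le v_0$.

Let $h\in C_c^\infty(M)$ with $h\ge0$. We claim that $G_\Omega h\le C_hv_0$ for all large $\Omega$. Fix a domain $\Omega_1$ containing the supports of $h$ and $q$. For $\Omega\supset\Omega_1$, the function $G_\Omega h-G_{\Omega_1}h$ is a nonnegative solution of $Hu=0$ on $\Omega_1$. Moreover,
\[
\int q\,G_\Omega h=\int h\,G_\Omega q\le\int hv_0 .
\]
The Harnack inequality therefore bounds $G_\Omega h$ on the support of $h$, uniformly in $\Omega$. The claim follows from the maximum principle. Thus $Gh=\lim_\Omega G_\Omega h$ is a smooth solution of $Hu=h$ with $0\le Gh\le C_hv_0$, and $G$ preserves order.

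Choose a nondecreasing sequence $\rho_j\in C_c^\infty(M)$ with $0\le\rho_j\le1$ and $\rho_j\to1$, and define
\[
v_{j+1}=v_0+(c''-c')\,G(\rho_jsv_j).
\]
By induction, $v_j\le v_{j+1}\le C_jv_0$, so each $v_j$ is admissible. Also,
\[
-\frac{\Delta v_{j+1}}{v_{j+1}}=\Big(c'+(c''-c')\rho_j\frac{v_j}{v_{j+1}}\Big)s+\frac q{v_{j+1}},
\]
and the coefficient of $s$ lies in $[c',c'']$. So~\eqref{global} applies to $v_{j+1}$ with $\xi=q/v_{j+1}$, and its right side is at most $C\int q^2/v_0$. By Lemma~\ref{limit} and elliptic regularity, $\lim v_j$ is an admissible solution of~\eqref{good} for $c''$.

\smallskip
\emph{Step 3: Conclusion.}
Any compact subinterval of $[0,\infty)$ is covered by finitely many of the intervals $(c-\delta(c),c+\delta(c))$. By Steps 1 and 2, every $c\ge0$ is good. If $v$ solves~\eqref{good} and $F\in C_c^\infty(M)$, then
\[
0\le\int|\nabla F-F\nabla\log v|^2=\int\Big(|\nabla F|^2+\frac{\Delta v}vF^2\Big)\le\int|\nabla F|^2-c\int sF^2 .
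\]
This fails for large $c$ if $F$ is chosen with $\int sF^2>0$. Hence $s\equiv0$, and $\tau=0$ by~\eqref{basic}.
\end{proof}

Corollary~\ref{cor} follows because torsion-free $G_2$-structures are Ricci flat. We now construct the examples.

\begin{proof}[Proof of Theorem \ref{examples}]
Let $M=(0,\infty)\times S^2\times\bR^4$, with coordinates $u$, $y=(y_1,y_2,y_3)$, and $(x^4,\dots,x^7)$. Let $\nu$ be the area form of the unit sphere $S^2$. Define
\begin{gather*}
\omega_1=dx^{45}+dx^{67},\qquad\omega_2=dx^{46}-dx^{57},\qquad\omega_3=-dx^{47}-dx^{56},\\
\omega_y=\textstyle\sum_iy_i\omega_i,\qquad\bar\omega=dx^{45}-dx^{67},
\end{gather*}
and consider the closed $3$-form
\[
\vp_m=\frac{du\wedge\nu}{(1-m^2)u}+d\big(u(\omega_y-m\bar\omega)\big).
\]
It is invariant under the translations of $\bR^4$ and under the dilations $(u,x)\mapsto(t^2u,x/t)$. It is also invariant under the group $\mathrm{SU}(2)\subset\mathrm{SO}(4)$ which fixes the anti-self-dual forms, acting on $S^2$ so as to preserve $\omega_y$. These symmetries generate a transitive group, so it suffices to compute at $u=1$, $y=(1,0,0)$, $x=0$. There,
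\[
e^1=du,\qquad e^{2,3}=\frac{dy_{2,3}}{\sqrt{1-m^2}},\qquad e^{4,5}=\sqrt{1-m}\,dx^{4,5},\qquad e^{6,7}=\sqrt{1+m}\,dx^{6,7}
\]
is a $G_2$-coframe for $\vp_m$. Thus $\vp_m$ is a homogeneous closed $G_2$-structure.

Two invariant forms that agree at one point are equal. Hence
\[
\psi=(1-m^2)u^2dx^{4567}+\frac u{1-m^2}\,\nu\wedge(\omega_y-m\bar\omega)+du\wedge\sum\epsilon_{ijk}\,y_i\,dy_j\wedge\omega_k .
\]
The exterior derivative of the last sum is $2\nu\wedge\omega_y$. So, at the base point,
\[
d\psi=2e^{14567}-(1+2m)e^{12345}-(1-2m)e^{12367},
\]
and $\tau=-*d\psi=-2e^{23}+(1-2m)e^{45}+(1+2m)e^{67}$. By invariance,
\[
\tau=-\frac{2\nu}{1-m^2}+u\big((1+2m^2)\omega_y-3m\bar\omega\big)
\]
on all of $M$. With $\Phi=e^{246}-e^{257}-e^{347}-e^{356}$, we obtain at the base point
\[
d\tau=(1-2m)e^{145}+(1+2m)e^{167}+(1+2m^2)\Phi .
\]
By~\eqref{dtau} and~\eqref{tau2},
\[
i_\vp(r)=(4m^2-1)e^{123}+(3+2m)e^{145}+(3-2m)e^{167}+(1+2m^2)\Phi .
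\]
The diagonal tensor with entries $1,\,2m^2-1,\,2m^2-1,\,1+m,\,1+m,\,1-m,\,1-m$ has this image under $i_\vp$, so it equals $r$.

Finally, if $m=(\sqrt{17}-1)/4$, then $2m^2-1=1-m$. In this case~\eqref{pinch} holds with $k_1=1-m$ and $k_2=1+m$, and $k_1/k_2=\sqrt{17}-4$.
\end{proof}

The result for incomplete metrics needs only the case $c=0$ of Lemma~\ref{estimate}.

\begin{proof}[Proof of Theorem \ref{incomplete}]
Rescale so that $k_2=1$. Then $\Ric\ge-g$ and $s\ge1$. Suppose that $\exp_p$ is defined on the closed ball of radius $4L$, where $L\ge2$. We must bound $L$. Below, $C$ denotes universal constants.

Let $\rho$ be the distance from $p$, and let $B(t)=\{\rho<t\}$. By the proof of the Hopf--Rinow theorem, $B(4L)$ has compact closure and its points are joined to $p$ by minimizing geodesics. So the Laplacian and volume comparison theorems hold on it. Choose a smooth connected domain $\Omega$ with $B(3L)\subset\Omega\subset B(4L)$, and let $q=(1-\rho^2)_+$. Let $v$ solve
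\[
(L^{-2}-\Delta)v=q\ \text{ on }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
\]
Then $v$ is positive and $C^2$ in $\Omega$, and $L^{-2}\int v\le\int q\le\Vol B(1)$.

By Laplacian comparison, $-\Delta(q^2)\le2q\,\Delta(\rho^2)\le Cq$ in the weak sense. The maximum principle then gives $q^2\le Cv$. Since $\theta=q/v-L^{-2}$,
\[
\int v\theta^2\le\int\frac{q^2}v+L^{-4}\int v\le C\Vol B(1).
\]
Apply Lemma~\ref{estimate} on $\Omega$ with $c=0$ and $\xi=|\theta|$. Take $\chi$ supported in $B(3L)$, equal to $1$ on $B(2L)$, and with $|\nabla\chi|\le2/L$. This gives
\[
\int_{B(2L)}v\,(1+w^4)\le C\Vol B(1).
\]
Now test the equation for $v$ against a cutoff $\chi'$ which is supported in $B(2L)$, equals $1$ on $B(L)$, and has $|\nabla\chi'|\le2/L$. We find that
\begin{align*}
\tfrac34\Vol B(\tfrac12)\le\int q&=L^{-2}\int\chi'v+\int\ip{\nabla v}{\nabla\chi'}\\
&\le\frac CL\int_{B(2L)}v\,(1+w)\le\frac CL\Vol B(1).
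\end{align*}
The Bishop--Gromov inequality gives $\Vol B(1)\le C\Vol B(\frac12)$, and hence $L\le C$.
\end{proof}

\begin{rmk}
By compactness, Lemma~\ref{positive} for $c=0$ remains true when the ratio $6$ is increased slightly. The proof of Theorem~\ref{incomplete} then shows that $\delta_*$ is strictly less than $1/6$. We do not claim the same improvement for Theorem~\ref{main}. Its proof uses arbitrarily large $c$, and for $n=1$ the terms of $\cB$ that grow with $c$ cancel exactly at the ratio $6$.
\end{rmk}

\end{document}
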